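\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\uvol}{\overline{\operatorname{vol}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nd}{nd}

\title[Uniform cohomology bounds and bounded mass]{Uniform cohomology bounds for singular Hermitian line bundles and the bounded mass property}
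\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L10; Secondary 32C35, 32W20}

\begin{document}

\begin{abstract}
Let $E$ be a holomorphic vector bundle on a compact Hermitian manifold $(X,\omega)$ of dimension $n$. We study the estimate
\[
\dim H^q(X,E\otimes L\otimes\I(h))\le C\lambda^q(\lambda+\|L\|)^{n-q},
\]
with one constant for all $\lambda\ge1$ and all singular Hermitian line bundles satisfying $\Theta_h(L)\ge-\lambda\omega$. It holds for all $E$ and $q$ if and only if $X$ has the bounded mass property, and it always holds for $q\ge n-1$. This answers the growth problems of Demailly and Matsumura on manifolds with bounded mass. On K\"ahler manifolds we bound the dimension by an intersection number. This improves $O(k^{n-q})$ to $o(k^{n-q})$ whenever the numerical dimension of $(L,h)$ is less than $n-q$. On general compact complex manifolds, the bound $O(k^{n-q})$ can fail for metrics on $L^k$ with curvature at least $-\omega/k$.
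\end{abstract}
\maketitle

\noindent\textbf{Keywords.} Singular Hermitian metric, multiplier ideal sheaf, nef line bundle, Bergman kernel, bounded mass property.

\section{Introduction}

\subsection{Demailly's and Matsumura's problems beyond the K\"ahler case}
Let $X$ be a connected compact complex manifold of dimension $n\ge1$ with a Hermitian form $\omega$, and let $E$ be a holomorphic vector bundle on $X$. For K\"ahler $X$, Chen, Shao, Wang and Zhou \cite[Theorem~1.1]{CSWZ} proved that
\begin{equation}\label{eq:mats}
\dim H^q(X,E\otimes L^k\otimes\I(h^k))=O(k^{n-q})
\end{equation}
for every line bundle $L$ with a singular metric $h$ such that $\Theta_h(L)\ge0$. They also obtained, as did Qin \cite{Qin},
\begin{equation}\label{eq:dem}
\dim H^q(X,E\otimes L^k)=O(k^{n-q})
\end{equation}
for nef $L$. These results solve the K\"ahler cases of problems of Matsumura and Demailly. Z.~Wang and Zhou \cite[Questions~1.1--1.2]{WZ} have asked both questions without the K\"ahler assumption.

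Both bounds follow from a single estimate that is uniform in $(L,h)$, and we determine exactly the manifolds on which that estimate holds. Let $\|L\|$ be the infimum of the numbers $b\ge0$ such that $L$ has a smooth metric with curvature at most $b\omega$. Thus $\|L^k\|\le k\|L\|$. Following \cite{GL,BGL}, we say that $X$ has the \emph{bounded mass property} if
\[
\uvol(\omega):=\sup\Big\{\int_X(\omega+\ddc v)^n:\ v\in C^\infty(X),\ \omega+\ddc v>0\Big\}<\infty .
\]
The property is independent of $\omega$ and is a bimeromorphic invariant. It holds on manifolds in Fujiki's class, on all surfaces, and on threefolds with a pluriclosed metric \cite{GL,Chiose}.

\begin{theorem}\label{thm1}
\textup{(i)} Suppose that $X$ has the bounded mass property, or that $q\ge n-1$. There is a constant $C=C(X,\omega,E)$ such that
\begin{equation}\label{eq:main}
\dim H^q(X,E\otimes L\otimes\I(h))\le C\lambda^q(\lambda+\|L\|)^{n-q}
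\end{equation}
for every $\lambda\ge1$ and every holomorphic line bundle $L$ with a singular metric $h$ satisfying $\Theta_h(L)\ge-\lambda\omega$.

\textup{(ii)} Conversely, if \eqref{eq:main} holds for $q=1$, $E=L=\OO_X$ and all such $\lambda$ and $h$, then $X$ has the bounded mass property.
\end{theorem}

\begin{corollary}\label{cor1}
Let $\Theta_h(L)\ge0$. Then \eqref{eq:mats} holds in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $X$ has the bounded mass property;
\item[\textup{(b)}] $q\ge n-1$;
\item[\textup{(c)}] the weights of $h$ are locally of the form $c\log\sum_{j=1}^N|f_j|^2+O(1)$, with $c\ge0$ and $f_j$ holomorphic.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, \eqref{eq:dem} holds for every nef line bundle.
\end{corollary}

The estimate can also be sharpened in the K\"ahler case. More generally, let $X$ be in Fujiki's class. Fix a modification $\pi:X'\to X$ and a K\"ahler form $\kappa\ge\pi^*\omega$ on $X'$. If $\omega$ is K\"ahler, take $X'=X$ and $\kappa=\omega$. Given $(L,h)$, choose a K\"ahler modification $\mu:\widetilde X\to X$ that factors through $X'$ and satisfies $\I(h)\cdot\OO_{\widetilde X}=\OO(-D)$. Put
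\[
M(L,h)=2\pi c_1\big(\mu^*L\otimes\OO(-D)\big).
\]
We omit pullbacks in intersection numbers, which do not depend on $\mu$.

\begin{theorem}\label{thm2}
Let $X$ be in Fujiki's class. There are constants $C,C_*$, depending only on $(X,\omega,E)$, such that for every $(L,h)$ with $\Theta_h(L)\ge-\omega$ the class $M(L,h)+C_*\kappa$ is nef and
\[
\dim H^q(X,E\otimes L\otimes\I(h))\le C\,\big(M(L,h)+C_*\kappa\big)^{n-q}\cdot\kappa^q,\qquad 0\le q\le n.
\]
\end{theorem}

If $\Theta_h(L)\ge0$, we shall see that the limits
\begin{equation}\label{eq:delta}
\delta_p(L,h)=\lim_{k\to\infty}k^{-p}\,M(L^k,h^k)^p\cdot\kappa^{n-p}
\end{equation}
exist. On a K\"ahler manifold, $M(L^k,h^k)/k$ is the class of the absolutely continuous part of the $k$-th Bergman approximation of $\Theta_h(L)$, pulled back to $\widetilde X$. Hence $\delta_p(L,h)$ is the positive product $\langle\Theta_h(L)^p\rangle^+\cdot\omega^{n-p}$ of \cite{Cao,Dem15}. The largest $p$ with $\delta_p(L,h)>0$ is Cao's numerical dimension $\nd(L,h)$.

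\begin{corollary}\label{cor2}
Let $X$ be in Fujiki's class. The following hold with $C=C(X,\omega,E)$.

\textup{(a)} If $\Theta_h(L)\ge0$, then
\[
\limsup_{k\to\infty}k^{q-n}\dim H^q(X,E\otimes L^k\otimes\I(h^k))\le C\,\delta_{n-q}(L,h).
\]
In particular, the dimension is $o(k^{n-q})$ whenever $\nd(L,h)<n-q$.

\textup{(b)} If $L$ is nef and $h$ is any smooth or singular metric with $\Theta_h(L)\ge-\omega$, then
\[
\dim H^q(X,E\otimes L\otimes\I(h))\le C\sum_{j=0}^{n-q}c_1(L)^j\cdot\kappa^{n-j}.
\]
\end{corollary}

The $o(k^{n-q})$ in (a) admits no rate, even when $\nd(L,h)=0$; see Example~\ref{ex}. Our last result concerns manifolds without bounded mass.

\begin{theorem}\label{thm3}
For every $n\ge21$ there are a compact Hermitian manifold $(X,\omega)$ of dimension $n$, a line bundle $L$ with a smooth semipositive metric, and $c>0$ with the following property. For all large $k$, there is a singular metric $h_k$ on $L^k$ such that
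\[
\Theta_{h_k}(L^k)\ge-\frac{\omega}{k},\qquad \dim H^1(X,L^k\otimes\I(h_k))\ge c\,k^{2n-20}\ge c\,k^{n+1}.
\]
\end{theorem}

We do not settle the questions of \cite{WZ} in full. They remain open when $X$ lacks the bounded mass property and $1\le q\le n-2$. Theorem~\ref{thm3} is not a counterexample to them, but it rules out any proof that tolerates a small loss of positivity for singular metrics.

\subsection{Background}
For projective manifolds, \eqref{eq:dem} is in \cite[Lemma~6.18]{DemAM} and \eqref{eq:mats} is due to Matsumura \cite[Theorem~4.1]{Mat}. On arbitrary compact complex manifolds, Berndtsson \cite{Ber} treated smooth semipositive metrics by counting small eigenvalues. Z.~Wang and Zhou \cite{WZ} allowed vector bundle coefficients and algebraic singularities. Qin \cite[Theorem~C]{Qin} allowed analytic singularities with a smooth remainder. In Corollary~\ref{cor1}(c) the remainder need only be bounded.

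For nef $L$ on a manifold in Fujiki's class, Qin \cite[Theorem~B]{Qin} obtained the exponent $\min\{\nu(L),n-q\}$, where $\nu(L)$ is the numerical dimension. That result also covers coherent coefficient sheaves. For vector bundles it follows from Corollary~\ref{cor2}(b), which adds uniformity over all nef bundles and permits multiplier ideals.

Both \cite{CSWZ} and \cite{Qin} twist by an auxiliary line bundle whose curvature is close to a multiple of $\omega$. This requires $d\omega=0$. Xia and Zhang \cite{XZ} showed that the Hopf threefold lacks the bounded mass property, so by Theorem~\ref{thm1}(ii) the estimate \eqref{eq:main} fails there. The manifold in Theorem~\ref{thm3} is a flat bundle over a Hopf manifold.

\subsection{Outline of the proof}
Following Berndtsson, we pass from an $(n,q)$-form $u$ to the $(n-q,0)$-form $\gamma=*u$. For an orthonormal family of small energy, the forms $\gamma_b\wedge\overline{\gamma_a}\,e^{-\phi}$ are almost closed. Hence the Gram matrices of the $\gamma_a$ on parallel $(n-q)$-planes vary slowly in trace norm. This replaces the local mass estimate of \cite{Ber,CSWZ} and reduces the problem to counting functions on a slice.

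We count these by localizing with Gaussians and taking a trace, as in \cite{CSWZ}. In place of an auxiliary bundle we use the coherent state form of the Berezin--Li--Yau argument \cite{Berezin,LY}, which is local. It gives the integral of a weighted Bergman function. The key Lemma~\ref{lem:volume} bounds this integral by the volume of the Bergman metric. Demailly's gluing method \cite{Dem92} then turns that volume into a global Monge--Amp\`ere mass.

Section~\ref{sec2} collects the tools. Section~\ref{sec3} studies the Gram matrices, and Section~\ref{sec4} derives the bound by a mass. Section~\ref{sec5} proves the results stated above. An approximation lemma is proved in the appendix.

\section{Preliminary}\label{sec2}

We put $p=n-q$, $\ddc=i\partial\dbar$ and $F=E\otimes K_X^{-1}$, and fix a smooth metric on $F$. We write $\B_r$ for the Euclidean ball of radius $r$ about $0$. Integrals of functions in coordinates are taken with respect to Lebesgue measure, and $\|f\|_\varphi^2=\int|f|^2e^{-\varphi}$.

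Throughout, $\lambda\ge1$ and $\Theta_h(L)\ge-\lambda\omega$. Unless stated otherwise, constants depend only on $X$, $\omega$ and the Hermitian bundle $F$.

\subsection{Charts and weights}
Fix finitely many coordinate charts $z^i$ whose images contain $\overline{\B_5}$, such that the sets $U_i(1)$ cover $X$, where $U_i(r)=\{|z^i|<r\}$. Choose $\Lambda\ge1$ with
\[
\Lambda^{-1}\omega\le\ddc|z^i|^2\le\Lambda\omega\quad\text{on }U_i(5).
\]
Fix holomorphic frames of $F$ on the $U_i(5)$, and real functions $\chi_i\in C_c^\infty(U_i(1))$ with $\sum\chi_i^2=1$.

Every $L$ has a holomorphic frame on $U_i(5)$. Let $e^{-\phi_i}$ be its squared $h$-norm. Then $\phi_i+\Lambda\lambda|z^i|^2$ is plurisubharmonic (psh), and $\I(h)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\phi_i}$ locally integrable. By convolution, $\phi_i$ is, near $\overline{U_i(4)}$, a decreasing limit of smooth functions $\phi_{i,\nu}$ with $\ddc\phi_{i,\nu}\ge-\Lambda^2\lambda\omega$.

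\subsection{The weighted Dolbeault complex}
Consider the maximal $\dbar$ operator on $F\otimes L$-valued $(n,q)$-forms that are square integrable for $h$. It is closed. It is densely defined, because its domain contains the products of test forms with local sections of $\I(h)$. Put $Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2$.

Let $N_q(\lambda)$ be the supremum of the cardinalities of orthonormal families in $\Dom\dbar\cap\Dom\dbar^*$ whose members satisfy $Q(u)\le\lambda$. The $L^2$ complex computes the cohomology of the coherent sheaf $E\otimes L\otimes\I(h)$. This cohomology is finite dimensional, so $\dbar$ has closed range and the cohomology is isomorphic to $\{Q=0\}$; compare \cite[Section~2.3]{CSWZ}. Therefore
\begin{equation}\label{eq:hodge}
\dim H^q(X,E\otimes L\otimes\I(h))\le N_q(\lambda).
\end{equation}
Our upper bounds are proved for $N_q(\lambda)$. They therefore also extend Berndtsson's eigenvalue estimate to singular metrics.

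\subsection{Bergman kernels}
Let $\Phi\not\equiv-\infty$ be psh on a ball $\Omega\subset\C^d$. Let $(e_j)$ be an orthonormal basis of the holomorphic functions in $L^2(\Omega,e^{-\Phi})$. Put
\[
K_\Phi(x,y)=\sum e_j(x)\overline{e_j(y)},\qquad K_\Phi(x)=K_\Phi(x,x),\qquad B_\Phi=K_\Phi e^{-\Phi}.
\]
Thus $K_\Phi(x)$ is the supremum of $|f(x)|^2$ over holomorphic $f$ with $\|f\|_\Phi\le1$. For $d=0$ we have $B_\Phi=1$. We use three standard results; see \cite{DemAM,Hor,OT}.

\begin{itemize}
\item[(H)] (H\"ormander) Suppose that $\Phi-t|z|^2$ is psh, where $t>0$. Every $\dbar$-closed form $\sum g_jd\bar z_j$ with coefficients in $L^2(e^{-\Phi})$ equals $\dbar v$ for some $v$ with $\|v\|_\Phi^2\le t^{-1}\sum\|g_j\|_\Phi^2$.
\item[(OT)] (Ohsawa--Takegoshi) For $t>0$, a holomorphic function $f$ on $Y=\Omega\cap\{z_d=c\}$ has a holomorphic extension $\tilde f$ with
\[
\int_\Omega|\tilde f|^2e^{-\Phi-t|z_d-c|^2}\le\frac Ct\int_Y|f|^2e^{-\Phi},
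\]
where $C$ is absolute. This follows from the theorem with the factor $(1+|s|^2)^{-2}$, applied to $s=\sqrt t(z_d-c)$.
\item[(N)] (Nadel) The $e_j$ generate the coherent sheaf $\I(\Phi)$.
\end{itemize}

Suppose that a smooth modification $\mu$ makes $\I(\Phi)$ invertible, with local generator $s$. By (N), the functions $\tilde e_j=(e_j\circ\mu)/s$ are holomorphic and have no common zero. By the maximum principle, the locally uniform convergence of $\sum|\tilde e_j|^2$ extends across $\{s=0\}$. Hence
\begin{equation}\label{eq:smooth}
(K_\Phi\circ\mu)/|s|^2=\sum|\tilde e_j|^2\quad\text{is smooth and positive.}
\end{equation}

\subsection{The basic estimate for smooth weights}
Let $*$ be the complex linear Hodge operator of $\omega$. In the fixed frame of $F$, an $F$-valued form is a tuple of scalar forms. Put $\partial^\psi=e^\psi\partial e^{-\psi}$, acting on each component. Let $Q_\psi$ denote the energy $Q$ for a weight $\psi$.

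\begin{lemma}\label{lem:basic}
Let $\psi$ be smooth on $U_i(4)$ with $\ddc\psi\ge-\Lambda^2\lambda\omega$. Let $u$ be a smooth $F$-valued $(n,q)$-form with compact support in $U_i(1)$. Then $\gamma=*u$ satisfies
\[
\|\dbar\gamma\|_\psi^2+\|\partial^\psi\gamma\|_\psi^2\le C\big(Q_\psi(u)+\lambda\|u\|_\psi^2\big).
\]
\end{lemma}

\begin{proof}
For any Hermitian metric we have $\dbar^*=-*D'*$, where $D'$ is the $(1,0)$-part of the Chern connection. The difference $D'-\partial^\psi$ has order zero and is independent of $\psi$. This bounds the second term.

The bound for the first term is H\"ormander's estimate \cite[Section~5.2]{Hor}. We recall why its constant is independent of $\psi$. Use smooth orthonormal frames of $K_X\otimes F$ and of $T^{1,0}X$. Denote the latter by $(Z_j)$, and put $\delta_j=e^\psi Z_je^{-\psi}$. Up to terms of size $C|u|$, the forms $\dbar u$ and $\dbar^*u$ equal forms $Au$ and $A'u$ with
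\[
|Au|^2=\sum_{j,J}|\bar Z_ju_J|^2-\sum_{j,k,J'}\langle\bar Z_ku_{jJ'},\bar Z_ju_{kJ'}\rangle,\qquad |A'u|^2=\sum_{J'}\Big|\sum_j\delta_ju_{jJ'}\Big|^2.
\]
The commutator $[\delta_j,\bar Z_k]$ is the sum of $\psi_{j\bar k}=\partial\dbar\psi(Z_j,\bar Z_k)$ and a combination of the $\delta_l$ and $\bar Z_l$ with coefficients independent of $\psi$. Integrate by parts twice in $\|A'u\|_\psi^2$, and once more in each remaining term that contains a $\delta_l$. Taking all integrals with respect to $\omega^n/n!$ and putting $S^2=\sum\|\bar Z_ju_J\|_\psi^2$, we get
\[
S^2+\int\sum\psi_{j\bar k}\langle u_{jJ'},u_{kJ'}\rangle e^{-\psi}\le\|Au\|_\psi^2+\|A'u\|_\psi^2+C\|u\|_\psi(S+\|u\|_\psi).
\]
Thus $S^2\le C(Q_\psi(u)+\lambda\|u\|_\psi^2)$. Finally, $\|\dbar\gamma\|_\psi\le C(S+\|u\|_\psi)$.
\end{proof}

\section{Gram matrices on slices in singular metrics}\label{sec3}

Write $\|\cdot\|_1$ for the trace norm of a matrix.

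\begin{proposition}\label{prop:gram}
Let $u_1,\dots,u_N$ be orthonormal $(n,q)$-forms with $Q(u_a)\le\lambda$. There are a chart $U_i$ with weight $\phi=\phi_i$, an ordering $z=(z',w)\in\C^p\times\C^q$ of its coordinates, and functions $f_1,\dots,f_N$ supported in $\B_1$, such that
\begin{gather}
\sum_a\|f_a\|_\phi^2\ge c_1N,\qquad \Big\|\sum_av_af_a\Big\|_\phi^2\le C|v|^2\quad(v\in\C^N),\label{eq:g1}\\
\sum_a\|\dbar f_a\|_\phi^2\le C\lambda N.\label{eq:g2}
\end{gather}
Here $c_1>0$ is a constant. Moreover, the matrices $G(w)=\big(\int_{\C^p}(\overline{f_a}f_be^{-\phi})(z',w)\big)_{a,b}$ satisfy
\begin{equation}\label{eq:g3}
\int_{\C^q}\|G(\cdot+y)-G\|_1\le C\sqrt\lambda\,|y|\,N\qquad(y\in\C^q).
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_{i,a}\|\chi_iu_a\|^2=N$. In the fixed coordinates and frames, $*(\chi_iu_a)$ has a fixed number of scalar coefficients. Hence, for one chart and one choice of coefficient, the resulting functions $f_a$ satisfy the first inequality in \eqref{eq:g1}. The second follows from orthonormality. Let $\gamma_a$ be the chosen scalar component of $*(\chi_iu_a)$. Order the coordinates so that $f_a$ is, up to a common sign, its coefficient of $dz_1\wedge\dots\wedge dz_p$.

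The product rule gives $Q(\chi_iu_a)\le C\lambda$. Apply Lemma~\ref{lem:approx} to $\chi_iu_a$ with the weights $\phi_\nu=\phi_{i,\nu}$, and then apply Lemma~\ref{lem:basic}. We obtain smooth scalar $(p,0)$-forms $\gamma_{a,\nu}$, compactly supported in $\B_1$, with $e^{-\phi_\nu/2}\gamma_{a,\nu}\to e^{-\phi/2}\gamma_a$ in $L^2$. For large $\nu$,
\begin{equation}\label{eq:g4}
\|\gamma_{a,\nu}\|_{\phi_\nu}^2\le C,\qquad \|\dbar\gamma_{a,\nu}\|_{\phi_\nu}^2+\|\partial^{\phi_\nu}\gamma_{a,\nu}\|_{\phi_\nu}^2\le C\lambda .
\end{equation}
Since $e^{\phi_\nu/2}\to e^{\phi/2}$ boundedly, every weak $L^2$ limit of $e^{-\phi_\nu/2}\dbar\gamma_{a,\nu}$ equals $e^{-\phi/2}\dbar\gamma_a$. This proves \eqref{eq:g2}.

Form $G_\nu$ from the $\gamma_{a,\nu}$ and $\phi_\nu$. Then $G_\nu\to G$ in $L^1$. Up to a dimensional constant, the $(a,b)$ entry of $G_\nu$ is the integral of $\gamma_{b,\nu}\wedge\overline{\gamma_{a,\nu}}\,e^{-\phi_\nu}$ along the fibres of $z\mapsto w$. Fibre integration commutes with $\partial$, and
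\[
\partial\big(\gamma_{b,\nu}\wedge\overline{\gamma_{a,\nu}}\,e^{-\phi_\nu}\big)=\big(\partial^{\phi_\nu}\gamma_{b,\nu}\wedge\overline{\gamma_{a,\nu}}+(-1)^p\gamma_{b,\nu}\wedge\overline{\dbar\gamma_{a,\nu}}\big)e^{-\phi_\nu}.
\]
As a matrix in $(a,b)$, each coefficient on the right is a sum of boundedly many matrices of rank at most one. The matrix $(\bar\xi_a\eta_b)$ has trace norm $|\xi||\eta|$. The Cauchy--Schwarz inequality and \eqref{eq:g4} therefore give
\[
\int_{\C^q}\|\partial G_\nu/\partial w_j\|_1\le C\sqrt N\sqrt{\lambda N}.
\]
The adjoint matrix $\partial G_\nu/\partial\bar w_j$ obeys the same bound. Integration along segments gives \eqref{eq:g3} for $G_\nu$, and we let $\nu\to\infty$.
\end{proof}

\begin{corollary}\label{cor:trunc}
There is a number $R\le C\lambda^q$ such that the spectral projections $\Pi(w)=\mathbf 1_{[0,R]}(G(w))$ satisfy $\int_{\C^q}\tr(G\Pi)\ge c_1N/2$.
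\end{corollary}

\begin{proof}
For $q=0$ this follows from \eqref{eq:g1}. Otherwise, let $G^\rho(w)$ be the average of $G$ over the ball of radius $\rho=\varepsilon\lambda^{-1/2}$ about $w$. By \eqref{eq:g3}, a small constant $\varepsilon$ gives $\int\|G-G^\rho\|_1\le c_1N/4$.

Since $G\ge0$ and $\int G\le C\,\mathrm{Id}$, we have $G^\rho\le\frac R2\mathrm{Id}$ with $R=C\rho^{-2q}$. On the range of $1-\Pi$ we have $G\ge R$. Thus
\[
\tr\big(G(1-\Pi)\big)\le2\tr\big((G-G^\rho)(1-\Pi)\big)\le2\|G-G^\rho\|_1.
\]
Integrate, and use $\int\tr G\ge c_1N$.
\end{proof}

\section{Gaussian localization and the volume of Bergman metrics}\label{sec4}

\subsection{Counting by Bergman functions}

\begin{lemma}\label{lem:bly}
Let $\ell>0$, and let $\varphi+\frac\ell2|z|^2\not\equiv-\infty$ be psh on a ball $\Omega\subset\C^d$. Put $\Phi=\varphi+\ell|z|^2$. Suppose that finitely many functions $f_a$ vanish outside a measurable set $S\subset\Omega$, and that $\|\sum v_af_a\|_\varphi^2\le R|v|^2$ for all $v$. Then
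\[
\sum_a\|f_a\|_\varphi^2\le R\int_SB_\Phi+\frac2\ell\sum_{a,j}\|\partial f_a/\partial\bar z_j\|_\varphi^2 .
\]
\end{lemma}

\begin{proof}
For $x\in\C^d$, the holomorphic function $g_x(z)=(\ell/\pi)^{d/2}e^{\ell z\cdot\bar x-\ell|x|^2/2}$ satisfies
\[
|g_x(z)|^2e^{-\ell|z|^2}=(\ell/\pi)^de^{-\ell|z-x|^2}.
\]
The integral of this expression over $x$ is $1$. By (H),
\[
\|g_xf_a\|_\Phi^2\le\sum_j|\langle g_xf_a,e_j\rangle_\Phi|^2+\frac2\ell\sum_j\|g_x\,\partial f_a/\partial\bar z_j\|_\Phi^2 .
\]
We have $\langle g_xf_a,e_j\rangle_\Phi=\langle f_a,\mathbf 1_S\,\overline{g_x}\,e_je^{-\ell|z|^2}\rangle_\varphi$. By duality, the hypothesis on the $f_a$ gives
\[
\sum_a|\langle g_xf_a,e_j\rangle_\Phi|^2\le R\int_S|g_x|^2e^{-\ell|z|^2}|e_j|^2e^{-\Phi}.
\]
Sum these inequalities and integrate over $x\in\C^d$.
\end{proof}

From now on, put $\Phi_i=\phi_i+\ell|z^i|^2$, and take its Bergman kernel on $U_i(4)=\B_4$. For an ordering $z=(z',w)$ of the coordinates and $|w|<1$, let $B_i^w$ be the Bergman function of $\Phi_i(\cdot,w)$ on $\Omega_w=\{z':(z',w)\in\B_4\}$. It is defined for almost every $w$.

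\begin{proposition}\label{prop:count}
There is a constant $C_0\ge2\Lambda$ such that, for all $\ell\ge C_0\lambda$,
\begin{equation}\label{eq:count}
N_q(\lambda)\le C\lambda^q\max\int_{\B_1}B_i^w(z')\le C'\Big(\frac\lambda\ell\Big)^q\max_i\int_{U_i(1)}B_{\Phi_i}.
\end{equation}
The first maximum is over the charts and the orderings of their coordinates.
\end{proposition}

\begin{proof}
Take the data of Section~\ref{sec3}. For almost every $w$, the functions $f_a(\cdot,w)$ and their distributional $\bar z'$-derivatives lie in the weighted $L^2$ space of the slice. Apply Lemma~\ref{lem:bly} on $\Omega_w$ to the functions $\sum_bv_bf_b(\cdot,w)$, where $v$ runs through an orthonormal basis of the range of $\Pi(w)$. Their squared norms sum to $\tr(G\Pi)(w)$. Their total $\dbar$-energy is at most that of the $f_a(\cdot,w)$. Integrating in $w$ and using \eqref{eq:g2} and Corollary~\ref{cor:trunc}, we obtain
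\[
\frac{c_1N}2\le C\lambda^q\int_{\B_1}B_i^w(z')+\frac{C\lambda N}\ell .
\]
For large $C_0$ the last term is at most $c_1N/4$. This proves the first inequality.

Now fix $w_0$. The function $\Phi_i-\frac\ell2|w-w_0|^2$ is psh and equals $\Phi_i$ on $\{w=w_0\}$. Apply (OT) $q$ times with $t=\ell/2$. Every holomorphic $f$ on the slice then has an extension with $\|\tilde f\|_{\Phi_i}^2\le C\ell^{-q}\|f\|_{\Phi_i(\cdot,w_0)}^2$. The extremal property of the kernels gives $B_i^w(z')\le C\ell^{-q}B_{\Phi_i}(z',w)$ almost everywhere.
\end{proof}

\subsection{The volume of the Bergman metric}
The constant in the next lemma depends only on the dimension. The proof applies Lelong's volume bound to small balls for Calabi's diastasis \cite{Calabi}.

\begin{lemma}\label{lem:volume}
Let $\Phi\not\equiv-\infty$ be psh on $\B_r\subset\C^d$, where $r\ge3$ and $d\ge1$. Put $K=K_\Phi$ and $Z=\{K=0\}$. Then
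\[
\int_{\B_1}B_\Phi\le2\Big(\frac2\pi\Big)^d\int_{\B_2\setminus Z}\big(\ddc(\log K+|z|^2)\big)^d .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\ddc(\log K+|z|^2)$ and fix $x\in\B_1\setminus Z$. Choose the orthonormal basis $e_0,e_1,\dots$ with $e_0=K(\cdot,x)/\sqrt{K(x)}$. Then $e_j(x)=0$ for $j\ge1$. Where $e_0(y)\ne0$, put
\[
\sigma(y)=\sum_{j\ge1}\Big|\frac{e_j(y)}{e_0(y)}\Big|^2=\frac{K(x)K(y)}{|K(x,y)|^2}-1,\qquad \tau(y)=|y-x|^2+\sigma(y).
\]
Let $V_x=\{e_0\neq0,\ \tau<1\}\subset\B_2\setminus Z$.

Take a smooth proper modification of $\B_{5/2}$ that makes $\I(\Phi)$ invertible and is an isomorphism outside $Z$. By \eqref{eq:smooth}, $\tau$ extends continuously to this modification, with values in $[0,\infty]$. Where $\tau$ is finite, it is smooth and $\log\tau$ is psh. The set $\{\tau\le1\}$ is compact. The function $\tau$ vanishes only at $x$, where its leading term is a positive definite Hermitian form.

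Put $m(t)=t^{-d}\int_{\{\tau<t\}}(\ddc\tau)^d$. Then $m(t)\to(2\pi)^d$ as $t\to0$. For regular values $0<t_1<t_2<1$, Stokes' formula gives
\[
m(t_2)-m(t_1)=\int_{\{t_1<\tau<t_2\}}(\ddc\log\tau)^d\ge0.
\]
The preimage of $Z$ has measure zero, so $\int_{V_x}(\ddc\tau)^d\ge(2\pi)^d$.

Since $i\partial\sigma\wedge\dbar\sigma\le\sigma\,\ddc\sigma$, on $V_x$ we have
\[
\ddc\log K=\ddc\log(1+\sigma)\ge(1+\sigma)^{-2}\ddc\sigma\ge\tfrac14\ddc\sigma .
\]
Hence $\int_{V_x}\alpha^d\ge(\pi/2)^d$.

If $y\in V_x$, then $K(x)\le2|K(x,y)|^2/K(y)$. The reproducing property therefore gives $\int_{\{x:\,y\in V_x\}}B_\Phi\le2$ for every $y\notin Z$. By Fubini's theorem,
\[
\Big(\frac\pi2\Big)^d\int_{\B_1}B_\Phi\le\int_{x\in\B_1\setminus Z}B_\Phi(x)\int_{V_x}\alpha^d\le2\int_{\B_2\setminus Z}\alpha^d .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:onevar}
If $d=1$ and $3\le r\le4$, then $\int_{\B_1}B_\Phi\le C\big(1+\int_{\B_r}\ddc\Phi\big)$.
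\end{corollary}

\begin{proof}
We may assume that $\nu=\ddc\Phi/2\pi$ has finite mass $m$. Adding a harmonic function does not change $B_\Phi$. So we may take $\Phi(z)=\int\log|z-\zeta|^2d\nu(\zeta)$.

Then $\Phi\le Cm$, and the mean value inequality gives $\log K\le C(1+m)$ on $\overline{\B_{5/2}}$. The mean of $\Phi$ on the unit circle is nonnegative, so (OT) gives $\log K\ge-C$ at some point of that circle. The Poisson--Jensen formula at that point yields $\int_{\B_2}\ddc\log K\le C(1+m)$. Now apply Lemma~\ref{lem:volume}.
\end{proof}

\subsection{A global Monge--Amp\`ere mass}
We use the regularized maximum of \cite[Lemma~I.5.18]{DemBook}. It is smooth, convex and nondecreasing, and it commutes with adding the same number to all arguments. It therefore preserves a common lower bound on $\ddc$. An argument may be omitted if it is smaller than another by at least $2$.

Let $\theta$ be the curvature of any smooth metric on $L$, and let $Z$ be the zero set of $\I(h)$.

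\begin{proposition}\label{prop:mass}
There are constants $C_1,C$ with the following property. For every $\ell\ge C_0\lambda$ there is $\Psi\in C^\infty(X\setminus Z)$, tending to $-\infty$ at $Z$, such that
\[
T_\ell:=\theta+\ddc\Psi+C_1\ell\omega>0\ \text{ on }X\setminus Z,\qquad N_q(\lambda)\le C\Big(\frac\lambda\ell\Big)^q\int_{X\setminus Z}T_\ell^n .
\]
If $\mu$ is a smooth modification with $\I(h)\cdot\OO=\OO(-D)$, then $\mu^*(\theta+\ddc\Psi)$ extends from the complement of $D$ as the curvature of a smooth metric on $\mu^*L\otimes\OO(-D)$.
\end{proposition}

\begin{proof}
Let $\phi_j^0$ be the local weights of the smooth metric, and put $\psi_j=\log K_{\Phi_j}-\phi_j^0$. We first compare these functions as in \cite{Dem92}.

Let $x\in U_i(3)\cap U_j(3)$, and let $s$ be a holomorphic section of $L$ on $U_i(4)$ with $\|s\|_{\Phi_i}\le1$. Then $\int|s|_h^2\le e^{16\ell}$. Choose a cut-off $\chi$ supported in $U_i(4)\cap U_j(4)$, with $|d\chi|\le C$, and equal to $1$ on a ball of fixed radius about $x$. Use (H) to solve $\dbar v=s\,\dbar\chi$ on $U_j(4)$ with the weight $\Phi_j+n\log|z^j-z^j(x)|^2$. The pole forces $v(x)=0$. Thus $s'=\chi s-v$ is holomorphic, $s'(x)=s(x)$, and $\|s'\|_{\Phi_j}^2\le Ce^{16\ell}$. Consequently there is a constant $C_2$ such that, with $A=C_2\ell$,
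\[
|\psi_i-\psi_j|\le A-2\quad\text{on }\big(U_i(3)\cap U_j(3)\big)\setminus Z.
\]

Let $i$ realize the last maximum in \eqref{eq:count}. On $U_j(3)\setminus Z$ put
\[
\psi_j'=\psi_j-A|z^j|^2+5A\delta_{ij}.
\]
Let $\Psi$ be the regularized maximum of those $\psi_j'$ that are defined at the given point. Where $|z^j|^2\ge7$, the argument $\psi_j'$ may be omitted, by comparison with a chart in which $|z^l|<1$. Hence $\Psi$ is smooth on $X\setminus Z$. On $U_i(2)\setminus Z$ we have $\Psi=\psi_i'$.

Each $\psi_j'$ satisfies $\theta+\ddc\psi_j'\ge-\Lambda A\omega$, and so does $\Psi$. With $C_1=\Lambda(C_2+1)$ we get $T_\ell>0$, and
\[
T_\ell\ge\ddc\big(\log K_{\Phi_i}+|z^i|^2\big)\quad\text{on }U_i(2)\setminus Z .
\]
The bound for $N_q(\lambda)$ follows from Proposition~\ref{prop:count} and Lemma~\ref{lem:volume}. Finally, let $s_D$ be a local equation of $D$. By \eqref{eq:smooth}, $\Psi\circ\mu-\log|s_D|^2$ is smooth. This gives the remaining assertions.
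\end{proof}

\section{Proof of the main theorems}\label{sec5}

\subsection{Hermitian manifolds}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) Choose $\theta\le(\|L\|+1)\omega$. By \eqref{eq:hodge}, it suffices to bound $N_q(\lambda)$.

Suppose first that $X$ has the bounded mass property. Apply Proposition~\ref{prop:mass} with $\ell=C_0(\lambda+\|L\|)$, and put $t=(C_1+1)\ell$. Then $t\omega+\ddc\Psi\ge T_\ell>0$. The regularized maximum $\Psi_s$ of $\Psi$ and $-s$ is smooth on $X$ and satisfies $t\omega+\ddc\Psi_s>0$. On any compact subset of $X\setminus Z$, it equals $\Psi$ for large $s$. Hence $\int_{X\setminus Z}T_\ell^n\le t^n\uvol(\omega)$, and $N_q(\lambda)\le C\lambda^q\ell^{n-q}$.

Now let $X$ be arbitrary. We use the first inequality of \eqref{eq:count} with $\ell=C_0\lambda$. If $q=n$, then $B_i^w=1$ and $N_n(\lambda)\le C\lambda^n$. If $q=n-1$, apply Corollary~\ref{cor:onevar} on each slice and integrate in $w$. This gives
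\[
N_{n-1}(\lambda)\le C\lambda^{n-1}\Big(\lambda+\int_X(\Theta_h(L)+\lambda\omega)\wedge\omega_G^{n-1}\Big),
\]
where $\omega_G$ is a fixed Gauduchon metric, so that $\ddc\omega_G^{n-1}=0$ \cite{Gau}. We may replace $\Theta_h(L)$ by $\theta$ in the integral. The integral is therefore at most $C(\lambda+\|L\|)$.

(ii) Let $\omega_v=\omega+\ddc v>0$ be smooth. Below, $c_n$ and $C_n$ depend only on $n$, and $r>0$ is small in terms of $v$.

Take a maximal $4r$-separated set $x_1,\dots,x_N$ for the metric $\omega_v$. The balls of radius $4r$ about these points cover $X$, so $N\ge c_nr^{-2n}\int_X\omega_v^n$. By affine changes of our fixed charts, choose coordinates $\zeta^j$ centered at $x_j$ in which $\omega_v(x_j)$ is the Euclidean form. For small $r$, the balls $\{|\zeta^j|\le r\}$ are disjoint, and on them $\omega_v$ is at least half the Euclidean form.

Fix a function $g$ on $\C^n$ that is compactly supported in $\B_1$, smooth off $0$, and equal to $n\log|\zeta|^2$ near $0$. Then $\ddc\sum_jg(\zeta^j/r)\ge-\lambda\omega_v$ with $\lambda=C_nr^{-2}$. Hence
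\[
\varphi=\lambda v+\sum_jg(\zeta^j/r)
\]
satisfies $\ddc\varphi\ge-\lambda\omega$. Its multiplier ideal is the ideal of the points $x_j$. The exact sequence of this ideal and the hypothesis give
\[
c_nr^{-2n}\int_X\omega_v^n-1\le\dim H^1(X,\I(\varphi))\le C(C_nr^{-2})^n .
\]
Letting $r\to0$ bounds $\int_X\omega_v^n$ independently of $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
In cases (a) and (b), apply \eqref{eq:main} to $(L^k,h^k)$ with $\lambda=1$. If $L$ is nef, use instead a smooth metric on $L^k$ with curvature at least $-\omega$.

In case (c), constants may depend on $(L,h)$. Apply \eqref{eq:count} to $(L^k,h^k)$ with $\lambda=1$ and $\ell=C_0k$. We must show that $\int_{\B_1}B_\Phi=O(k^n)$ for $\Phi=k\phi_i+\ell|z|^2$. This integral is the trace of the form $H(f)=\int_{\B_1}|f|^2e^{-\Phi}$ on the Bergman space of $\B_4$. The eigenvalues of $H$ lie in $[0,1]$.

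By resolution of singularities and compactness, there are finitely many generically injective holomorphic maps $\mu_b$ from the unit polydisc $\Delta$ to $\B_4$, independent of $k$, with the following properties. The sets $\mu_b(\frac12\Delta)$ cover $\B_1$. The pullback of the measure $e^{-\Phi}$ has density $e^{O(k)}\prod|\zeta_j|^{2s_j}$, with real $s_j=s_j(b,k)$.

For $f$ in the Bergman space, $f\circ\mu_b$ contains only monomials $\zeta^\alpha$ with all $\alpha_j+s_j+1>0$. For the model density, these are orthogonal on both $\frac12\Delta$ and $\Delta$. The ratio of their squared norms on the two polydiscs is $4^{-\sum(\alpha_j+s_j+1)}$. For an integer $R\ge1$, at most $(R+1)^n$ of them have $\sum(\alpha_j+s_j+1)\le R$. Hence $H\le e^{Ck}4^{-R}\|\cdot\|_\Phi^2$ on a subspace of codimension at most $CR^n$. Let $R_0$ be a large multiple of $k$. By the min-max principle,
\[
\tr H\le CR_0^n+C\sum_{R\ge R_0}R^ne^{Ck}4^{-R}=O(k^n).\qedhere
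\]
\end{proof}

\subsection{K\"ahler and Fujiki manifolds}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $M=M(L,h)$ and apply Proposition~\ref{prop:mass} with $\lambda=1$. The form $\mu^*(\theta+\ddc\Psi)+C_1\ell\kappa$ extends to a smooth closed form in the class $M+C_1\ell\kappa$, and it dominates $\mu^*T_\ell\ge0$. Thus $M+C_0C_1\kappa$ is nef, and
\[
N_q(1)\le C\ell^{-q}(M+C_1\ell\kappa)^n\qquad(\ell\ge C_0).
\]
Put $C_*=C_0C_1+1$, $\alpha=M+C_*\kappa$ and $d_j=\alpha^j\cdot\kappa^{n-j}$. Taking $\ell=C_0t$ and expanding $(\alpha+C_1\ell\kappa)^n$, we get
\[
N_q(1)\le C\sum_{j=0}^nd_j\,t^{p-j}\qquad(t\ge1).
\]
Since $\alpha-\kappa$ is nef, $d_j\ge d_{j-1}\ge d_0>0$. The Khovanskii--Teissier inequalities for nef classes on a compact K\"ahler manifold state that $d_j^2\ge d_{j-1}d_{j+1}$ \cite[Section~5]{Dem93}. So the ratios $r_j=d_j/d_{j-1}$ are nonincreasing and at least $1$.

Choose $t=r_p$ if $p\ge1$, and $t=r_1$ if $p=0$. Then $d_jt^{p-j}\le d_p$ for every $j$. Hence $N_q(1)\le Cd_p$.
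\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
If $\alpha,\alpha'$ are nef and $\alpha'-\alpha$ is pseudoeffective, then factoring $\alpha'^p-\alpha^p$ gives
\begin{equation}\label{eq:mono}
\alpha^p\cdot\kappa^q\le\alpha'^p\cdot\kappa^q .
\end{equation}
Part (b) follows from Theorem~\ref{thm2} by taking $\alpha=M(L,h)+C_*\kappa$ and $\alpha'=2\pi c_1(L)+C_*\kappa$.

For (a), put $\alpha_k=M(L^k,h^k)+C_*\kappa$ and $a_k=k^{-p}\alpha_k^p\cdot\kappa^q$. Fix $m$ and let $s=\lfloor k/m\rfloor$. The subadditivity theorem $\I(\varphi+\psi)\subset\I(\varphi)\I(\psi)$ of \cite{DEL} gives $\I(h^k)\subset\I(h^m)^s$. On a common modification, $s\alpha_m+b_m\kappa-\alpha_k$ is therefore pseudoeffective, where $b_m=C_*+m(\|L\|+1)$.

By \eqref{eq:mono}, $\limsup_ka_k\le a_m$ for every $m$. So $a_k$ converges, and this holds for every $p$. Expanding $(\alpha_k-C_*\kappa)^p$ shows that the limit \eqref{eq:delta} exists and equals $\lim a_k$. Now apply Theorem~\ref{thm2} to $(L^k,h^k)$.
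\end{proof}

\begin{example}\label{ex}
Let $p\ge1$, let $A$ be a complex torus of dimension $q$, and put $X=(\PP^1)^p\times A$. Give $\OO_{\PP^1}(1)$ a metric with curvature $2\pi\sum a_j\delta_{x_j}$, where the $x_j$ are distinct, $a_j>0$ and $\sum a_j=1$. Let $(L,h)$ be the product of its $p$ pullbacks. Then $L^k\otimes\I(h^k)=\OO(d_k,\dots,d_k)$, where
\[
d_k=\sum_j\big(ka_j-\lfloor ka_j\rfloor\big)\ge k\sum_{a_j<1/k}a_j .
\]
By dominated convergence $d_k/k\to0$, so $\nd(L,h)=0$. On the other hand, $\dim H^q(X,L^k\otimes\I(h^k))=(d_k+1)^p$. Taking the $a_j$ to be sufficiently fine subdivisions of the masses $2^{-i}$ makes $d_k/k$ tend to zero as slowly as desired.
\end{example}

\subsection{Almost semipositive metrics}
The idea is to let a very small negative curvature accumulate along a long, thin tube that winds around $X$ without meeting itself.

\begin{proof}[Proof of Theorem~\ref{thm3}]
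Put $m=n-10$. Choose $\tau\in\mathbb R^{10}$ and $c_0>0$ such that
\[
\operatorname{dist}(j\tau,\mathbb Z^{10})\ge c_0j^{-1/9}\qquad(j\ge1).
\]
This is possible because the excluded subset of $(\mathbb R/\mathbb Z)^{10}$ has measure at most $Cc_0^{10}\sum j^{-10/9}$. Let $X$ be the quotient of $(\C^m\setminus\{0\})\times(\PP^1)^{10}$ by the group generated by
\[
\sigma(z,\zeta)=\big(e^{1/2}z,\ e^{2\pi i\tau_1}\zeta_1,\dots,e^{2\pi i\tau_{10}}\zeta_{10}\big).
\]
It is a compact complex manifold. Put
\[
t=\log|z|^2,\qquad \eta=i\partial t\wedge\dbar t,\qquad \omega_0=\sum_j\ddc\log(1+|\zeta_j|^2).
\]
The forms $\theta=\ddc t+\omega_0\ge0$ and $\omega=\theta+\eta>0$ descend to $X$. Since $t\circ\sigma=t+1$, the map $\sigma$ lifts to an isometry of the pullback of $\OO(1,\dots,1)$ with the metric $e^{-t}h_{\mathrm{FS}}$. The quotient is a line bundle $(L,h_0)$ with curvature $\theta$. Let $k$ be large and put $N=3k^4$.

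\smallskip\noindent\emph{Step 1: a function of $z$.}
Fix $z_0$ with $|z_0|=1$. Set $v=\log|z-z_0|^2$ for $|z|\le2$, and $v=\max\{\log|z-z_0|^2,2t-4\}$ for $|z|\ge2$. The first entry is the larger one near $|z|=2$, so $v$ is psh. Moreover, $v=2t-4$ for $t\ge11/2$, and $v\le8$ for $t\le6$. Define
\[
\psi_1=\begin{cases}k^2v-\frac1{2k}(t-6)_+^2-8k^2-2k^5,&t\le6+2k^3,\\ 0,&t\ge6+2k^3,\end{cases}
\]
and
\[
\psi_2=-\int_{-\infty}^t\min\Big\{k,\frac{(s+N)_+}k\Big\}\,ds .
\]
Both functions are nonpositive, and $\psi_1$ is psh for $t<6$. The function $\psi_1$ for $t>11/2$, and the function $\psi_2$ everywhere, have the form $f(t)$ with $f\in C^{1,1}$, $f'\ge-k$ and $f''\ge-1/k$. Recall that $\ddc f(t)=f'\ddc t+f''\eta$.

On $\{t=-2\}$ we have
\[
\psi_2=-3k^5+\tfrac12k^3+2k<-2k^5-9k^2\le\psi_1 .
\]
We may therefore glue, setting $\psi=\max\{\psi_1,\psi_2\}$ for $t\le-2$ and $\psi=\psi_1$ for $t\ge-2$. Then
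\[
\psi\le0,\qquad \psi=0\ \text{ for }|t|\ge N,\qquad \ddc\psi\ge-k\,\ddc t-\eta/k .
\]
The only pole of $\psi$ is $z_0$. Near it, $\psi-k^2\log|z-z_0|^2$ is constant.

\smallskip\noindent\emph{Step 2: the metric.}
Fix $g_0\le0$ on $\C^{10}$, compactly supported in $\B_1$, smooth off $0$, and equal to $11\log|\xi|^2$ near $0$. Put $\zeta^0=(1,\dots,1)$ and $g(\zeta)=g_0((\zeta-\zeta^0)/\rho)$, where $\rho=Ck^{-1/2}$. For a suitable fixed $C$ we have $\ddc g\ge-k\omega_0$. Hence $w=\max\{\psi(z),g(\zeta)\}$ satisfies $\ddc w\ge-k\theta-\omega/k$. It vanishes outside the compact set
\[
W=\{|t|\le N,\ |\zeta-\zeta^0|\le\rho\}.
\]
We have $\sigma^jW\cap W=\emptyset$ for $j\ne0$. For $|j|>2N$ this follows from the $t$-coordinate. For $0<|j|\le2N$, the rotation moves $\zeta^0$ by at least $c_0(6k^4)^{-1/9}$, which exceeds $2\rho$ for large $k$.

Thus $\sum_jw\circ\sigma^j$ descends to a function $w_k$ on $X$. The metric $h_k=h_0^ke^{-w_k}$ has curvature at least $-\omega/k$. Its only pole is the image $x$ of $(z_0,\zeta^0)$.

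\smallskip\noindent\emph{Step 3: the cohomology.}
In the coordinates $u=z-z_0$ and $\xi=\zeta-\zeta^0$ near $x$,
\[
w_k=\max\{k^2\log|u|^2,\ 11\log|\xi|^2\}+O(1).
\]
Suppose that a polynomial $P(u)$ lies in $\I(h_k)_x$. Integration over $\{|\xi|^{11}\le|u|^{k^2}\}$ shows that $|P(u)|^2|u|^{-2k^2/11}$ is integrable near $0\in\C^m$. This is impossible if $P\ne0$ and $\deg P\le k^2/11-m$. So $\OO_X/\I(h_k)$ is supported at $x$ and has length at least $c'k^{2m}$.

The exact sequence of $\I(h_k)$ and Siegel's bound $\dim H^0(X,L^k)=O(k^n)$ now give
\[
\dim H^1(X,L^k\otimes\I(h_k))\ge c'k^{2m}-O(k^n).
\]
Since $2m=2n-20>n$, the theorem follows.
\end{proof}

\appendix
\section{Approximation by smooth weights}

The following is a case of \cite[Lemma~A.1]{CSWZ}. We include a short proof using resolvents.

\begin{lemma}\label{lem:approx}
Let $\phi_\nu$ be smooth functions decreasing to $\phi=\phi_i$ near $\overline{U_i(4)}$. Let $u\in\Dom\dbar\cap\Dom\dbar^*$ be an $(n,q)$-form with compact support in $U_i(1)$. There are smooth $(n,q)$-forms $u_\nu$ with compact support in $U_i(1)$ such that $e^{-\phi_\nu/2}u_\nu\to e^{-\phi/2}u$ in $L^2$ and $Q_{\phi_\nu}(u_\nu)\to Q(u)$.
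\end{lemma}

\begin{proof}
Let $H_\nu\supset H$ be the $L^2$ spaces of $F$-valued $(n,\bullet)$-forms on $U_i(4)$ for the weights $\phi_\nu$ and $\phi$. Say that $v_\nu\in H_\nu$ converges weakly or strongly to $v\in H$ if $e^{-\phi_\nu/2}v_\nu\to e^{-\phi/2}v$ weakly or strongly in $L^2$.

Constant sequences in $H$ converge strongly, by dominated convergence. Weak convergence implies convergence of distributions, because $e^{\phi_\nu/2}\to e^{\phi/2}$ boundedly. Hence a weak limit of pairs $(v_\nu,\dbar v_\nu)$ lies in the graph of $\dbar$ on $H$. Testing against a fixed element of the domain of this operator shows that a weak limit of pairs $(v_\nu,\dbar_\nu^*v_\nu)$ lies in the graph of $\dbar^*$.

Since $\dbar$ is closed and densely defined with $\dbar^2=0$, the operator $\mathcal D_\nu=\dbar+\dbar_\nu^*$ is self-adjoint. It satisfies $\|(\mathcal D_\nu+i)v\|_{H_\nu}^2=\|v\|_{H_\nu}^2+Q_{\phi_\nu}(v)$. The same holds for $\mathcal D=\dbar+\dbar^*$ on $H$. We have $u\in\Dom\mathcal D$, because $u$ has compact support. Put $v_\nu=(\mathcal D_\nu+i)^{-1}(\mathcal D+i)u$. Then
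\[
\|v_\nu\|_{H_\nu}^2+Q_{\phi_\nu}(v_\nu)\le\|u\|_H^2+Q(u).
\]
Every weak subsequential limit of $(v_\nu,\dbar v_\nu,\dbar_\nu^*v_\nu)$ has the form $(v,\dbar v,\dbar^*v)$ with $(\mathcal D+i)v=(\mathcal D+i)u$. So $v=u$, and the displayed inequality makes the convergence strong.

Take the $(n,q)$-component of $v_\nu$ and multiply it by a cut-off in $C_c^\infty(U_i(1))$ equal to $1$ near the support of $u$. The commutators of the cut-off with $\dbar$ and $\dbar_\nu^*$ have order zero and are independent of the weight, so strong convergence persists. Finally, for each fixed $\nu$, mollify using Friedrichs' lemma \cite[Section~5.2]{Hor}.
\end{proof}

\end{document}
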